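\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Streets-Tian Conjecture for 2-step solvmanifolds]{A linear algebra proof of the Streets-Tian Conjecture for 2-step solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Streets-Tian Conjecture predicts that a compact complex manifold is K\"ahlerian whenever its complex structure is tamed by a symplectic form. Chen and Zheng proved it for 2-step solvmanifolds by analyzing structure constants, and Cao and Chen later obtained a more general result by maximizing the volume in an Aeppli class. We give a short proof of the theorem of Chen and Zheng that uses only Stokes' theorem and linear algebra. The K\"ahler metric is written down by a formula: on the commutator of the Lie algebra, the length of a vector $y$ is the norm of the operator $[\ad_y,J]$.
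\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

A real $2$-form $\Omega$ on a complex manifold $(M,J)$ {\em tames} $J$ if $\Omega(x,Jx)>0$ for every tangent vector $x\neq 0$. Its $(1,1)$-part $\omega$ is then the K\"ahler form of a Hermitian metric $g$. When $\Omega$ is also closed, both $\Omega$ and $g$ are called {\em Hermitian-symplectic}. K\"ahler metrics are the case $\Omega=\omega$, and the following problem asks whether the weaker condition allows any new compact manifolds.

\begin{conjecture}[{\bf Streets-Tian \cite{ST}}]
Every compact Hermitian-symplectic manifold carries a K\"ahler metric.
\end{conjecture}

This holds for surfaces \cite{LZ, ST}, for twistor spaces \cite{Verbitsky}, and in the Fujiki class ${\mathcal C}$ \cite{Chiose}. Much work has gone into {\em Lie-complex manifolds}, the compact quotients $M=G/\Gamma$ of a Lie group with a left-invariant complex structure by a discrete subgroup. (We keep the customary notation, although $\Gamma$ acts on the left.) Write $\g$ for the Lie algebra of $G$ and $\g'=[\g,\g]$ for its commutator. The first cases to be settled include:
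\begin{itemize}
\item $\g$ nilpotent: Enrietti-Fino-Vezzoni \cite{EFV};
\item $\g$ completely solvable: Fino-Kasuya \cite{FK};
\item $J$ abelian: Fino-Kasuya-Vezzoni \cite{FKV};
\item $\g$ with an abelian ideal of codimension $2$: Guo-Zheng \cite{GuoZ} and Cao-Zheng \cite{CaoZ}.
\end{itemize}
A fuller list is given in \cite{ChenZ}. That paper treats the {\em $2$-step solvable} case, in which $\g'$ is abelian, and its main result is the subject of this article.

\begin{theorem}[{\bf Chen-Zheng \cite{ChenZ}}] \label{thm}
Let $M=G/\Gamma$ be a Lie-complex manifold with $G$ $2$-step solvable. If $M$ has a Hermitian-symplectic metric, then it has a left-invariant K\"ahler metric.
\end{theorem}

We know of two earlier proofs.
\begin{itemize}
\item Chen and Zheng \cite{ChenZ} express the Jacobi identity and the Hermitian-symplectic condition as fifteen families of matrix equations in a non-unitary frame, and solve them.
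\item Cao and Chen \cite{CaoChen} use a variational method due to Kwong \cite{Kwong}. They prove a volume bound on the invariant metrics in the Aeppli class of $\omega$, and deduce a trace bound and the existence of a volume maximizer. The first variation shows that the maximizer is balanced. They then invoke the theorem of Alexandrov-Ivanov \cite{AI} that a balanced pluriclosed metric is K\"ahler. Their result is more general than Theorem \ref{thm}, as it covers compact quotients of homogeneous spaces with compact isotropy.
\end{itemize}

The proof given here has no equations to solve, no estimate or compactness argument, and no appeal to an outside theorem. We simply exhibit the metric.

\begin{theorem} \label{thm:formula}
Let $\g$ be a unimodular Lie algebra with $\g'$ abelian, $J$ a complex structure on $\g$, and $g$ a Hermitian-symplectic metric on $(\g,J)$. Then
\begin{equation} \label{eq:formula}
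\tilde g(y,y)=|\pi y|^2+\big\|[\ad_y,J]\big\|^2, \qquad y\in \g,
\end{equation}
is a K\"ahler metric on $(\g,J)$. Here $\pi$ is the orthogonal projection onto $(\g')^{\perp}$ and $\|\cdot\|$ is the Hilbert-Schmidt norm, both taken with respect to $g$.
\end{theorem}

Two facts are needed. The commutator is $J$-invariant (Lemma \ref{lem:commutator}), and $\g$ acts on it by skew-Hermitian operators (Lemma \ref{lem:unitary}). After that, the integrability of $J$ makes (\ref{eq:formula}) Hermitian, and the Jacobi identity makes its K\"ahler form closed.

Both lemmas have antecedents. Taking the top power of an exact $(1,1)$-form, as we do in Lemma \ref{lem:commutator}, is the idea of \cite[Lemma 5]{ChenZ}, which rests on \cite[Lemma 2]{CaoZ}. Lemma \ref{lem:unitary} adapts the textbook proof that an invariant subspace of a normal matrix is reducing. It takes the place of \cite[Claim 1]{ChenZ}, which also ends with the trace of a commutator. The operator $[\ad_y,J]$ is a standard way of expressing integrability, and it appears in a formula for the Chern-Ricci form in \cite{FuG}. We have not seen the metric (\ref{eq:formula}) elsewhere.

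\vspace{0.3cm}

\section{Hermitian-symplectic forms on Lie-complex manifolds}

Let $\g$ be a real Lie algebra of dimension $2n$. A complex structure on $\g$ is a linear map $J$ with $J^2=-I$ and
\begin{equation} \label{eq:integrable}
J[x,Jy]-[Jx,Jy]=J\big(J[x,y]-[Jx,y]\big), \qquad x,y\in\g.
\end{equation}
Equivalently, $\g^{1,0}=\{x-iJx \mid x\in \g\}$ and its conjugate $\g^{0,1}$ are subalgebras of $\g_{\C}$. Forms, brackets and linear maps are extended complex linearly. A $1$-form $\theta$ on $\g$ has $d\theta(x,y)=-\theta([x,y])$, and a $2$-form $\Omega$ is closed exactly when
\begin{equation} \label{eq:closed}
\Omega([x,y],w)+\Omega([y,w],x)+\Omega([w,x],y)=0, \qquad x,y,w\in \g.
\end{equation}
To a Hermitian-symplectic form $\Omega$ on $(\g,J)$ we attach
$$ \omega(x,y)=\tfrac12\big(\Omega(x,y)+\Omega(Jx,Jy)\big), \qquad g(x,y)=\omega(x,Jy). $$

Fix a volume form $\nu$ on $\g$. Every $(2n-1)$-form is $\iota_x\nu$ for some $x\in\g$, and $d\,\iota_x\nu=-(\tr\ad_x)\,\nu$. So $\g$ is {\em unimodular} (that is, $\tr \ad_x=0$ for all $x$) if and only if $\nu$ is not exact.

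The passage from $M$ to $\g$ is the usual averaging \cite{Belgun, FG, EFV}, whose proof we recall.

\begin{lemma}[\cite{EFV}] \label{lem:average}
If a Lie-complex manifold $M=G/\Gamma$ is Hermitian-symplectic, then $\g$ is unimodular and $(\g,J)$ has a Hermitian-symplectic form.
\end{lemma}

\begin{proof}
Left-invariant forms and vector fields descend to $M$. By Stokes' theorem $\nu$ is not exact, so $\g$ is unimodular. Also $\int_M(xf)\,\nu=\int_Md(f\iota_x\nu)=0$ for $x\in\g$ and $f\in C^{\infty}(M)$. Given a Hermitian-symplectic form $\Omega_0$ on $M$, put $\Omega(x,y)=\int_M\Omega_0(x,y)\,\nu$ for $x,y\in\g$. This form tames $J$. When we integrate $d\Omega_0(x,y,w)=0$ over $M$, the derivative terms drop out and (\ref{eq:closed}) remains.
\end{proof}

The next lemma does not assume solvability. Throughout, we write
$$ U=[\g^{1,0},\g^{1,0}]\subseteq \g^{1,0}. $$

\begin{lemma} \label{lem:commutator}
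If $\g$ is unimodular and $(\g,J)$ has a Hermitian-symplectic form $\Omega$, then $\g'_{\C}=U\oplus\overline U$. In particular, $J\g'=\g'$ and $U=\g'_{\C}\cap \g^{1,0}$.
\end{lemma}

\begin{proof}
Otherwise some real $1$-form $\theta$ vanishes on $U\oplus \overline U$ but not on $\g'$. Then $d\theta$ is non-zero and of type $(1,1)$, so its kernel $K\subset\g$ is $J$-invariant, of real codimension $2k>0$. Now $(d\theta)^k$ is the pullback of a volume form on $\g/K$. Since $\Omega$ tames $J|_K$, the form $\Omega^{n-k}$ restricts to a volume form on $K$. Hence
$$ (d\theta)^k\wedge\Omega^{n-k}=d\big(\theta\wedge(d\theta)^{k-1}\wedge\Omega^{n-k}\big) $$
is an exact volume form on $\g$, which contradicts unimodularity.
\end{proof}

\vspace{0.3cm}

\section{The $2$-step solvable case}

Let $(\g,J,g)$ be as in Theorem \ref{thm:formula}, and let $\Omega$ be a Hermitian-symplectic form that induces $g$. Because $\g'$ is abelian, the operators $\ad_x|_{\g'}$ commute with one another, and (\ref{eq:closed}) gives
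\begin{equation} \label{eq:invariant}
\Omega([x,a],b)+\Omega(a,[x,b])=0, \qquad x\in\g, \ \ a,b\in\g'.
\end{equation}

\begin{lemma} \label{lem:unitary}
For every $x\in\g$, the operator $\ad_x|_{\g'}$ commutes with $J$. Consequently (\ref{eq:invariant}) also holds with $\omega$ in place of $\Omega$.
\end{lemma}

\begin{proof}
Consider the Hermitian form $H(u,v)=-i\,\Omega(u,\overline v)$ on $\g'_{\C}=U\oplus \overline U$. Since $\Omega$ tames $J$, it is positive definite on $U$ and negative definite on $\overline U$. By Sylvester's law of inertia, it is negative definite on the $H$-orthogonal complement $N$ of $U$.

Let $z\in\g^{1,0}$ and $T=\ad_z|_{\g'_{\C}}$. Then $TU\subseteq U$ by the definition of $U$. By (\ref{eq:invariant}), the $H$-adjoint of $T$ is $T^{\dagger}=-\ad_{\overline z}|_{\g'_{\C}}$, which commutes with $T$. In orthonormal bases of $(U,H)$ and $(N,-H)$ we have
$$ T=\begin{pmatrix} A&B\\ 0&D\end{pmatrix}, \qquad T^{\dagger}=\begin{pmatrix} A^{\ast}&0\\ -B^{\ast}&D^{\ast}\end{pmatrix}. $$
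The upper left block of $TT^{\dagger}=T^{\dagger}T$ reads $AA^{\ast}-BB^{\ast}=A^{\ast}A$. Taking traces gives $B=0$, so $\ad_{\overline z}$ preserves $U$ as well. Thus for $x\in\g$, the operator $\ad_x$ preserves $U$ and $\overline U$, which are the eigenspaces of $J$ in $\g'_{\C}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:formula}}]
For $x\in\g$, define $F_x:\g\to\g'$ by
$$ F_x\,y=[\ad_y,J]\,x=J[x,y]-[Jx,y]. $$
Its values lie in $\g'$ by Lemma \ref{lem:commutator}. Take an orthonormal basis $x_1,\dots,x_{2n}$ of $\g$ and put
$$ \tilde\omega=\pi^{\ast}\omega+\sum_{j=1}^{2n}F_{x_j}^{\ast}\omega. $$
Each $F_x$ commutes with $J$, since this is what (\ref{eq:integrable}) says. So does $\pi$, since $J\g'=\g'$. Hence $\tilde\omega$ is a real $(1,1)$-form, and $\tilde\omega(y,Jy)$ is the right hand side of (\ref{eq:formula}).

\vspace{0.15cm}

{\em Claim 1.} $\tilde\omega$ is closed.

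\vspace{0.15cm}

The form $\pi^{\ast}\omega$ satisfies (\ref{eq:closed}) because $\pi$ kills all brackets. Let $F=F_x=J\ad_x-\ad_{Jx}$. The identity
$$ F[y_1,y_2]=[y_1,Fy_2]-[y_2,Fy_1] $$
holds for $\ad_x$ and $\ad_{Jx}$ by the Jacobi identity. It therefore holds for $F$, because $J$ commutes with $\ad_{y_1}$ and $\ad_{y_2}$ on $\g'$. Summing over cyclic permutations of $y_1,y_2,y_3\in\g$ and using Lemma \ref{lem:unitary}, we get
$$ \sum_{\rm cyc}\omega\big(F[y_1,y_2],Fy_3\big)=\sum_{\rm cyc}\Big(\omega\big([y_1,Fy_2],Fy_3\big)+\omega\big(Fy_2,[y_1,Fy_3]\big)\Big)=0. $$
So $F^{\ast}\omega$ is closed.

\vspace{0.15cm}

{\em Claim 2.} $\tilde\omega$ is positive.

\vspace{0.15cm}

If (\ref{eq:formula}) vanishes at $y$, then $y\in\g'$ and $F_xy=0$ for all $x$. Put $u=y-iJy\in U$. As $[x,u]\in U$ by Lemma \ref{lem:unitary},
$$ 0=F_xu=i[x,u]-[Jx,u]=i\,[x+iJx,u], \qquad x\in \g. $$
So $u$ commutes with $\g^{0,1}$, and (\ref{eq:closed}) shows that $u$ is $\Omega$-orthogonal to $[\g^{0,1},\g^{0,1}]=\overline U$. In particular $0=\Omega(u,\overline u)=2i\,\Omega(y,Jy)$, and $y=0$.
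\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm}}]
By Lemma \ref{lem:average}, Theorem \ref{thm:formula} applies to $(\g,J)$. The metric $\tilde g$ extends to a left-invariant K\"ahler metric on $G$, which descends to $M$.
\end{proof}

We close by noting that the assumption on $\g'$ in Theorem \ref{thm:formula} is automatic. This uses one outside result, not needed above: a unimodular Lie algebra with a closed non-degenerate $2$-form is solvable (see \cite{Chu}).

Let $\g$ be any unimodular Lie algebra with a complex structure $J$ and a Hermitian-symplectic form $\Omega$. Then $\g$ is solvable, so $\g'$ is nilpotent and hence unimodular. Lemma \ref{lem:commutator}, applied first to $\g$ and then to $\g'$, shows that $\g''=[\g',\g']$ is $J$-invariant. If $\g''\neq0$, then by nilpotency it contains some $y\neq 0$ that is central in $\g'$. By (\ref{eq:closed}) we have $\Omega(y,\g'')=0$, which contradicts $\Omega(y,Jy)>0$. Thus $\g'$ is abelian. (This last step is the nilpotent case of \cite{EFV}.)

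So (\ref{eq:formula}) is a K\"ahler metric on every unimodular Hermitian-symplectic Lie algebra. This recovers \cite[Corollary 3]{CaoChen}, and with it the Streets-Tian Conjecture for all Lie-complex manifolds. The results of \cite{CaoChen} on non-trivial isotropy and on K\"ahler representatives of a prescribed Aeppli class are not addressed here.

\end{document}
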